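# Bounds on Pion Observables in Rainbow-Ladder QCD

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In the Dyson-Schwinger equation (DSE) approach, the pion is built from dressed quarks. C. D. Roberts [1] showed that its low-energy observables can be estimated from integrals over the quark propagator alone. He worked in the Global Colour-symmetry Model (GCM) [2] and kept only the $\gamma_5$ term of the Bethe-Salpeter amplitude. The scale of these estimates is set by one formula for the decay constant, whose chiral-limit value is denoted $f_0$ below. The accuracy, about 10%, was judged by comparing a fit with experiment.

The discarded pseudovector terms were later found to be important [3,4]. The complete rainbow-ladder equations have been solved numerically for particular interactions [4–6], as have more elaborate truncations [7]. Propagator-only formulae, notably that of Pagels and Stokar [8], remain in use, although two such formulae can differ by 30–40% in $f_\pi^2$ [9]. To my knowledge, none has a proved error bound. On the mathematical side, A. Roberts [10] has given sufficient conditions for a chirally broken solution to exist. The multiplicity and stability of solutions have been studied numerically [11].

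This paper replaces the estimate $f_\pi\approx f_0$ by upper and lower bounds on the *complete* rainbow-ladder decay constant. The following results are proved in the chiral limit, for positive, regularised interactions of arbitrary shape.

1. There is at most one solution with a positive mass function, and under mild conditions it exists at all sufficiently strong couplings. It has no tachyon in any ladder channel, and the pion is its only zero mode.
2. The decay constant, with all Dirac amplitudes included, satisfies the explicit two-sided bound (23). Evaluating the bound does not require solving the Bethe-Salpeter equation.
3. In the GCM, with an interaction that is also positive in configuration space, the bounds reduce to the propagator-only inequalities (24). They imply $f_0/\sqrt3\le f_\pi\le f_0$.
4. The formula of Ref. [1] is the first term of a series for $f_\pi^2$ that converges geometrically at every coupling.

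Section 2 treats the gap and bound-state equations. Section 3 derives the bounds and applies them to $m_\pi$, $\pi$-$\pi$ scattering and $\pi^0\to\gamma\gamma$. Section 4 discusses their scope.

## 2. Dyson-Schwinger Equations in Rainbow-Ladder Truncation

### 2.1 Gluon Propagator

The metric is Euclidean and $\gamma_\mu^\dagger=\gamma_\mu$. Write $\int=\int d^4p/(2\pi)^4$, and let $*$ denote convolution with this measure. For Dirac matrices put $|X|^2=\frac14{\rm tr}X^\dagger X$ and $\langle X,Y\rangle=\int\frac14{\rm tr}X^\dagger Y$. The interaction is

$$\tfrac43g^2D_{\mu\nu}(q)=w(q^2)\,d_{\mu\nu},\qquad d_{\mu\nu}=\tfrac{1+\epsilon}{4}\delta_{\mu\nu}-\epsilon\,\hat q_\mu\hat q_\nu,\qquad 0\le\epsilon\le\tfrac13. \tag{1}$$

Landau gauge is $\epsilon=\frac13$. The Feynman-like gauge customary in the GCM is $\epsilon=0$.

**Standing assumption.** $w>0$ almost everywhere, and $wd_{\mu\nu}$ and its gradient are integrable.

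This admits Gaussians, massive gluons, and the perturbative tail with a smooth, translationally invariant regulator. The interaction is called *of positive type* if the Fourier transform of $w$ is also non-negative, as it is for any positive superposition of Gaussians.

With $q=p-k$, one rung acts as

$$\mathcal D[X](p)=\int_k w(q^2)\,d_{\mu\nu}\gamma_\mu X(k)\gamma_\nu. \tag{2}$$

The eigenvalues $d_a$ of $d$ are non-negative and sum to one. Hence $X\mapsto d_{\mu\nu}\gamma_\mu X\gamma_\nu$ is an average of unitary conjugations and does not increase $|X|$. In an eigenbasis it multiplies $\gamma_a$ by $2d_a-1$ and $\gamma_a\gamma_b$ ($a\neq b$) by $1-2d_a-2d_b$. Its action on vectors and bivectors is therefore

$$V\mapsto-NV,\quad N=\tfrac{1-\epsilon}{2}+2\epsilon\,\hat q\hat q^T;\qquad a\wedge b\mapsto-\epsilon\,Oa\wedge Ob,\quad O=1-2\hat q\hat q^T. \tag{3}$$

### 2.2 Quark Propagator

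The chiral-limit gap equation is

$$S^{-1}(p)=i\gamma\cdot p\,A+B=i\gamma\cdot p+\mathcal D[S](p). \tag{4}$$

A renormalisation constant $Z_2$ can be absorbed by rescaling $S$ and $w$. A *Nambu solution* will mean a bounded solution $S$ with $A,B$ real and radial, $B\ge0$ and $B\not\equiv0$. Define

$$\sigma=(p^2A^2+B^2)^{-1/2},\qquad c=\cos\theta=\sigma B,\qquad s=\sin\theta=\sigma pA. \tag{5}$$

Thus $\tan\theta=p/M$, where $M=B/A$ is the mass function. Also $S=\sigma U$, where $U=c-s\,i\gamma\cdot\hat p$ is unitary. A prime denotes $d/dp$, with $p=|p|$.

Writing $S=-i\gamma\cdot p\,\sigma_V+\sigma_S$, the scalar part of (4) is

$$B=w*\sigma_S,\qquad\sigma_S=\sigma^2B, \tag{6}$$

so $B>0$ everywhere.

A Nambu solution is automatically regular. Since $\mathcal D[S]$ is bounded, $\sigma\le C/(1+p)$. Placing one derivative on $wd_{\mu\nu}$ and the rest on $S$ shows inductively that all derivatives of $\mathcal D[S]$ are bounded. Each derivative of $S$ is thus $O(\sigma^2)$, and $\theta'$ and $s/p$ are bounded.

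Since $\sigma^2\in L^3$, the Hölder and Young inequalities applied to (6) give successively $B\in L^3$, $L^{3/2}$ and $L^1$. It follows that $B$, $\sigma_S$ and their gradients lie in $L^1\cap L^\infty$.

### 2.3 Bound States

Write a general Dirac amplitude as $\Gamma=\gamma_5X$. Since $\gamma_5S\gamma_5=S^\dagger$, the ladder eigenvalue problem becomes

$$\lambda X=\mathcal D[S_+^\dagger XS_-],\qquad S_\pm=S(k\pm P/2),\qquad \sigma X\in L^2. \tag{7}$$

Bound states correspond to $\lambda=1$. By (6), $X=B$ is such a solution at $P=0$. This is the Goldstone pion [12].

**Stability.** *For every real $P$, all eigenvalues of (7) satisfy $|\lambda|<1$, with one exception: the simple eigenvalue $\lambda=1$, $X=B$, at $P=0$.*

The proof factorises the kernel into a unitary operator and a self-adjoint contraction. This device comes from the theory of the matrix Dyson equation [13]. The use of $\gamma_5$-hermiticity with the Cauchy-Schwarz inequality follows Weingarten [14].

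Let $S_1,S_2$ be translates of Nambu solutions. Put $\rho=\sqrt{\sigma_1\sigma_2}$, $\beta=\sqrt{B_1B_2}$ and $K_{12}Y=\rho\,\mathcal D[\rho Y]$. This operator is self-adjoint. It is compact because $\rho$ and the Fourier transform of $wd_{\mu\nu}$ both vanish at infinity.

Use $2|Y(p)||Y(k)|\le r|Y(p)|^2+r^{-1}|Y(k)|^2$ with $r=(\rho\beta)(k)/(\rho\beta)(p)$. This gives

$$|\langle Y,K_{12}Y\rangle|\le\int|Y|^2\,\frac{w*\sqrt{\sigma_{S1}\sigma_{S2}}}{\sqrt{(w*\sigma_{S1})(w*\sigma_{S2})}}. \tag{8}$$

By Cauchy-Schwarz the fraction is at most one, and it is everywhere less than one unless $\sigma_{S1}/\sigma_{S2}$ is constant. A compact operator attains its norm. Hence $\|K_{12}\|\le1$, with equality only if $\sigma_{S1}\propto\sigma_{S2}$.

For $S_1=S_2=S$ write $K$ for $K_{12}$. Introduce the symmetric measure

$$d\mu=w(q^2)\sigma_S(p)\sigma_S(k)\,\frac{d^4p\,d^4k}{(2\pi)^8},$$

whose marginal density is $c^2$. If $e_a$ are the eigenvectors of $d$, then for $Y=cE$,

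$$\|Y\|^2\mp\langle Y,KY\rangle=\tfrac12\int d\mu\sum_ad_a\,\big|E(p)\mp\gamma\cdot e_a\,E(k)\,\gamma\cdot e_a\big|^2. \tag{9}$$

Suppose this vanishes. For almost every $k$, the matrix $\gamma\cdot e\,E(k)\,\gamma\cdot e$ is then the same for all unit vectors $e\perp q$. This holds for almost every $q$, and so by continuity for every $q$. The matrix is therefore independent of $e$. Thus $E(k)$ commutes with all $\gamma_\mu\gamma_\nu$ and lies in ${\rm span}(1,\gamma_5)$. Equation (9) then forces $E$ to be constant. The eigenspaces of $K$ for $+1$ and $-1$ are therefore spanned by $c$ and $c\gamma_5$ respectively.

In the variable $Y=\rho X$, Eq. (7) reads $\lambda Y=K_{+-}[U_+^\dagger YU_-]$. For $P\ne0$, a positive integrable function cannot be proportional to its translate. Hence $\|K_{+-}\|<1$.

For $P=0$, $|\lambda|=1$ requires both $Y$ and $U^\dagger YU$ to lie in $c\,{\rm span}(1,\gamma_5)$. But $U^\dagger\gamma_5U=\gamma_5U^2$ does not lie in ${\rm span}(1,\gamma_5)$ at large $p$, so $Y\propto c$. The adjoint operator also fixes $c$, so the eigenvalue is algebraically simple. ∎

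If instead $B$ changes sign, then $\langle|c|,K|c|\rangle>\langle c,Kc\rangle=\|c\|^2$, and the pseudoscalar channel has $\lambda>1$ at $P=0$. Up to an overall sign, the condition $B\ge0$ thus excludes only unstable broken solutions.

### 2.4 Solution of the Gap Equation

**Uniqueness.** *Equation (4) has at most one Nambu solution.*

A general uniqueness theorem for equations of this type is given in Ref. [15]. It needs a strictly positive mass term, so it does not cover the chiral limit.

For two solutions put $Y=\rho(S_1^{-1}-S_2^{-1})$. The resolvent identity gives $Y=-K_{12}[U_1YU_2]$. The Hölder-Young argument of Sec. 2.2, applied to $|S_1^{-1}-S_2^{-1}|$, shows that $Y\in L^2$.

If $Y\ne0$, then $\|K_{12}\|=1$, so $\sigma_{S1}=a\sigma_{S2}$ for a constant $a$. By (6), $B_1=aB_2$, whence $\sigma_1=\sigma_2$ and $K_{12}=K$. Since $K$ preserves the norm of $U_1YU_2$, Eq. (9) gives $Y\in c\,{\rm span}(1,\gamma_5)$. Thus $A_1=A_2$. Together with $\sigma_1=\sigma_2$ this gives $B_1=B_2$, a contradiction. ∎

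**Existence.** *Let $w=\omega^2w_0$, with $w_0$ bounded away from zero on $|q|\le2$. Suppose the $L^2$ norms of $w_0d_{\mu\nu}$ and its gradient over the cubes of a unit lattice are summable. Then a Nambu solution exists for all sufficiently large $\omega$.*

Add a mass $0<m\le1$ to (4). Consider the map $\Sigma\mapsto\mathcal D[(i\gamma\cdot p+m+\Sigma)^{-1}]$ on continuous covariant $\Sigma$ that vanish at infinity, have non-negative scalar part, and obey $|\Sigma|\le\int w/m$. It maps this closed convex set continuously into itself. Its image is uniformly Lipschitz and decays uniformly, so Schauder's theorem gives a solution.

For this solution $w*\sigma_S\le B$, so the argument for (8) gives $\|K\|\le1$. Below, $C$ denotes constants independent of $m$ and of $\omega\ge1$. Testing $K$ on $\sigma$ restricted to any unit cube $Q$ gives

$$\int_Q\sigma^2\le C/\omega^2,\qquad\text{and hence}\qquad|\Sigma|+|\nabla\Sigma|\le C\omega. \tag{10}$$

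Thus $\psi=(\omega\sigma)^{-1}$ is radial and uniformly Lipschitz, and $\psi\le C$ for $p\le\omega$. For $p\ge1$, Eq. (10) implies $\int_0^{1/4}dr\,[\psi(p)+Cr]^{-2}\le C$, so $\psi(p)\ge1/C$.

As $m\to0$, a subsequence of the $\Sigma$ converges locally uniformly. By (10) and Fatou's lemma, $S$ converges almost everywhere and weakly in each $L^2(Q)$. The limit therefore solves (4) and inherits these bounds, including $\|K\|\le1$. If $B\not\equiv0$, then $B>0$ everywhere and the limit is a Nambu solution.

Suppose instead that $B\equiv0$. The vector part of (4) gives

$$\sigma^{-1}\le p+\int_kw\,|N\hat p|\,\sigma(k).$$

Here $|N\hat p|\le1$, and $|N\hat p|\le\frac34$ when $|\hat p\cdot\hat q|\le\frac12$. Using this gain on $|q|\le1$, with the bounds on $\psi$, gives a $\delta>0$ independent of $\omega$ such that

$$1+\delta\le Cp/\omega+\sigma\,(w*\sigma),\qquad2\le p\le\omega-1. \tag{11}$$

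Average (11) over a ball of radius $L$ centred at distance $L+2$ from the origin. Momenta $k$ inside the ball contribute at most $\|K\|\le1$ to the last term. By (10) and the summability assumption, those outside contribute $o(1)$ as $L\to\infty$, uniformly in $\omega$. Taking first $L$ and then $\omega$ large gives a contradiction. ∎

## 3. Bounding Pion Observables

From now on, $S$ is the Nambu solution, at any coupling for which it exists.

### 3.1 An Exact Formula for $f_\pi$

Put $P=tn$ with $n^2=1$, and let $\partial=n\cdot\nabla$. Expand

$$S_+^\dagger XS_-=(G_0+tG_1+t^2G_2+\dots)X.$$

By Sec. 2.2 the operator in (7) is smooth in $t$ in norm. Its eigenvalue $1$ is simple and isolated, so ordinary perturbation theory applies. The left eigenvector is $\sigma_S$.

One has $G_1X=\frac12(\partial S^\dagger XS-S^\dagger X\partial S)$, and so $G_1B=\sigma v$ with $v=-c\,U^\dagger\partial U$. Since $v$ is traceless, there is no first-order shift of $\lambda$. Thus $\lambda=1+\lambda_2t^2+\dots$ and $X=B+tX_1+\dots$, where

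$$X_1=\mathcal D[G_0X_1+G_1B],\qquad\lambda_2\int c^2=\langle B,G_2B\rangle+\langle B,G_1X_1\rangle. \tag{12}$$

Maris, Roberts and Tandy proved that, in the chiral limit, the canonical normalisation constant of the amplitude $i\tau^j\gamma_5X$ equals the leptonic decay constant [3, Eqs. (21), (26)]. The normalisation integral differentiates $S_\pm$ at fixed amplitude, so by first-order perturbation theory it is proportional to $d\lambda/dt$. Including the flavour, colour and Dirac traces, their result reads

$$f_\pi^2=-8N_c\,\lambda_2\int c^2. \tag{13}$$

**The first term of (12).** The scalar part of $G_2B$ is $B(\partial^2\sigma^2-4|\partial S|^2)/8$. Averaging over $n$, its contribution to (13) is

$$f_0^2=N_c\int B^2\Big(\sum_\mu|\partial_\mu S|^2-\tfrac14\nabla^2\sigma^2\Big).$$

With $u=p^2$, and a dot denoting $d/du$, this becomes

$$f_0^2=\frac{N_c}{8\pi^2}\int_0^\infty\! du\,uB^2\Big\{\sigma_V^2-2(\sigma_S\dot\sigma_S+u\sigma_V\dot\sigma_V)-u(\sigma_S\ddot\sigma_S-\dot\sigma_S^2)-u^2(\sigma_V\ddot\sigma_V-\dot\sigma_V^2)\Big\}. \tag{14}$$

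This is exactly the formula of Ref. [1] at $m=0$. Inserting $S=\sigma U$ and integrating by parts gives

$$f_0^2=I+N_c\int c^2\Big(\theta'^2+\frac{3s^2}{p^2}\Big),\qquad I=N_c\int B\,\sigma'c'. \tag{15}$$

The term $I$ is non-negative. Direct differentiation gives

$$\frac{4I}{N_c}=\int\Big(\frac{B\,\sigma_S'^2}{\sigma_S}-\frac{\sigma_SB'^2}{B}\Big).$$

Cauchy-Schwarz applied to $\nabla B=w*\nabla\sigma_S$ gives $B'^2/B\le w*(\sigma_S'^2/\sigma_S)$. Multiplying by $\sigma_S$ and integrating proves $I\ge0$.

**The second term of (12).** Put $e=i\gamma\cdot\hat p$ and $e_\perp=i\gamma\cdot n-(n\cdot\hat p)e$. The matrices

$$b_1=2(n\cdot\hat p)e,\qquad b_2=\tfrac2{\sqrt3}e_\perp,\qquad b_3=\tfrac2{\sqrt3}e\,e_\perp$$

are orthonormal under angular averaging. Let $\mathcal V$ be the real Hilbert space of fields $\sum_ix_i(p)b_i$. These are the two pseudovector amplitudes and the tensor amplitude of the pion. By (3) and $O(4)$ covariance, $K$ preserves $\mathcal V$ and does not mix $b_3$ with $b_1,b_2$.

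Let $\Theta={\rm diag}(1,1,-1)$ and $\mathcal UY=U^\dagger YU$, and define $H=\Theta K$ and $J=\Theta\,\mathcal U^{-1}$. The operator $H$ is self-adjoint. Since $\mathcal V$ is orthogonal to $c$ and $c\gamma_5$, Sec. 2.3 gives $\|H\|<1$. Using $\partial e=e_\perp/p$ and $ee_\perp=-e_\perp e$, one finds

$$v=\frac c2\begin{pmatrix}\theta'\\ \sqrt3\,sc/p\\ \sqrt3\,s^2/p\end{pmatrix},\qquad J=\begin{pmatrix}1&0&0\\0&\cos2\theta&\sin2\theta\\0&\sin2\theta&-\cos2\theta\end{pmatrix}. \tag{16}$$

In particular $J^2=1$, $Jv=v$ and $f_0^2=I+4N_c\|v\|^2$.

Set $x=v+\mathcal U(\sigma X_1)$. The first equation of (12) becomes $\sigma X_1=Kx$, which is equivalent to $(J-H)x=v$. Since $\Theta v=-c\,\partial U\,U^\dagger$, cyclicity of the trace gives

$$\langle B,G_1X_1\rangle=-\langle\Theta v,\sigma X_1\rangle=-\langle v,Hx\rangle=\|v\|^2-\langle v,x\rangle.$$

The complete rainbow-ladder result is therefore

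$$f_\pi^2=\Phi[H],\qquad\Phi[H]\equiv f_0^2+8N_c\big(\langle v,(J-H)^{-1}v\rangle-\|v\|^2\big). \tag{17}$$

The approximation of Ref. [1] amounts to setting $H=0$.

### 3.2 Bounds on the Kernel

The gap equation limits $H$, however strong the interaction. Define

$$\zeta(p)=\frac1{B(p)}\int_kw(q^2)\,\sigma_S(k)\,(\hat p\cdot\hat q)^2,\qquad0\le\zeta\le1, \tag{18}$$

and the diagonal matrix functions

$$\nu=\epsilon\,{\rm diag}\Big(2\zeta,\ \tfrac23(1-\zeta),\ \tfrac13(1+2\zeta)\Big),\qquad\kappa=\nu+\tfrac{1-\epsilon}2\,{\rm diag}(1,1,0). \tag{19}$$

Then, as quadratic forms,

$$-\kappa\le H\le h,\qquad h=\begin{cases}\kappa&\text{in general},\\ \nu&\text{if $w$ is of positive type.}\end{cases} \tag{20}$$

*Vector components.* For $x=c\,i\gamma\cdot V$, Eq. (3) gives $\langle x,Hx\rangle=-\int d\mu\,V(p)\cdot NV(k)$. Since $N\ge0$, its modulus is at most $\int d\mu\,V(p)\cdot NV(p)$. At fixed $p$, the mean of $\hat q\hat q^T$ is

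$$\zeta\,\hat p\hat p^T+\tfrac13(1-\zeta)(1-\hat p\hat p^T).$$

The bound is therefore $\int(\kappa_1x_1^2+\kappa_2x_2^2)$. If $w$ is of positive type, then $\int d\mu\,V(p)\cdot V(k)\ge0$. The isotropic part of $N$ can then be dropped from the upper bound, leaving $\nu_1$ and $\nu_2$.

*Tensor component.* Take $x=c\,\phi(p)b_3$. Let $\alpha_p=\hat p\cdot\hat q$ and $\bar\alpha_p=(1-\alpha_p^2)^{1/2}$, and similarly for $k$. Since $p$ and $k$ have the same component orthogonal to $q$, one has $\hat p\cdot\hat k=\alpha_p\alpha_k+\bar\alpha_p\bar\alpha_k$. Summing $n$ over an orthonormal basis,

$$\sum_n(\hat p\wedge n)\cdot(O\hat k\wedge On)=(\hat p\cdot O\hat k)\,{\rm tr}\,O-\hat p\cdot\hat k=\bar\alpha_p\bar\alpha_k-3\alpha_p\alpha_k.$$

Hence

$$\langle x,Hx\rangle=\epsilon\int d\mu\,\phi(p)\phi(k)\big(\tfrac13\bar\alpha_p\bar\alpha_k-\alpha_p\alpha_k\big).$$

By Cauchy-Schwarz, the bracket is bounded in modulus by $\frac13[(1+2\alpha_p^2)(1+2\alpha_k^2)]^{1/2}$. Thus $|\langle x,Hx\rangle|\le\int\nu_3x_3^2$, which completes the proof of (20).

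The action of $H$ is known exactly on one function,

$$y=c\,i\gamma\cdot n=\tfrac c2\,(1,\sqrt3,0)^T.$$

Equations (3), (6) and (18) give $Hy=-\kappa y$. Put $g=(h-H)y=(h+\kappa)y$. Cauchy-Schwarz for the non-negative form $h-H$ then sharpens the upper bound to

$$H\le H^+\equiv h-\frac{|g\rangle\langle g|}{\langle g,y\rangle}. \tag{21}$$

This rank-one step is borrowed from the method of intermediate problems [16].

### 3.3 Bounds on $f_\pi$

Although $J-H$ is indefinite, $\Phi$ is monotone. Let $H_0\le H_1$ be self-adjoint with norms below one. Put $H_\tau=H_0+\tau(H_1-H_0)$ and $x_\tau=(J-H_\tau)^{-1}v$. The inverse exists because $J$ is unitary, and

$$\frac{d}{d\tau}\Phi[H_\tau]=8N_c\langle x_\tau,(H_1-H_0)x_\tau\rangle\ge0.$$

For a diagonal matrix function $a={\rm diag}(a_1,a_2,a_3)$, the inversion is algebraic. The lower block of $J-a$ has determinant $-\Delta$, where

$$\Delta(a_2,a_3)=c^2(1-a_2)(1+a_3)+s^2(1+a_2)(1-a_3).$$

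The expectation of its inverse in the vector $(c,s)$ is $(1+a_3c^2+a_2s^2)/\Delta$. With $\eta_i=(1+a_i)/(1-a_i)$, this gives

$$\Phi[a]=I+N_c\int c^2\left[\eta_1\theta'^2+\frac{3s^2}{p^2\,(c^2/\eta_2+s^2/\eta_3)}\right]. \tag{22}$$

**Main result.** *Let $R=(J-h)^{-1}$, a $3\times3$ matrix function of $p$. Then*

$$\boxed{\ \Phi[-\kappa]\ \le\ f_\pi^2\ \le\ \Phi[h]-\frac{8N_c\,\langle g,Rv\rangle^2}{\langle g,y\rangle+\langle g,Rg\rangle}\ } \tag{23}$$

*The upper bound requires $\int c^2/(1-h_1)<\infty$. This holds automatically if $\epsilon<\frac13$ or if $w$ is of positive type.*

To prove this, note that $-1\le-\kappa\le H\le H^+\le1$. For $0<\tau<1$, monotonicity gives

$$\Phi[-\tau\kappa]\le\Phi[\tau H]\le\Phi[\tau H^+].$$

Evaluate the last term by the Sherman-Morrison formula and let $\tau\to1$. The middle term converges because $\|H\|<1$. The integrals in the other two converge by dominated convergence, since $\kappa_2,\kappa_3\le\frac59$. The limiting denominator is positive, because it equals

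$$\int\left[g_1y_1\frac{1+\kappa_1}{1-h_1}+g_2y_2\frac{\Delta(-\kappa_2,h_3)}{\Delta(h_2,h_3)}\right].\qquad∎$$

Both sides of (23) consist of one-dimensional integrals. The interaction enters only through $S$ and the single convolution (18).

**The GCM.** For $\epsilon=0$, $\zeta$ drops out. If $w$ is of positive type, then $\kappa={\rm diag}(\frac12,\frac12,0)$, $h=0$, $R=J$ and $g=y/2$. Equation (23) becomes

$$\frac{N_c}{3}\,\frac{\big[\int c^2(\theta'+3sc/p)\big]^2}{\int c^2(1+c^2)}\ \le\ f_0^2-f_\pi^2\ \le\ N_c\int c^2\left[\frac23\theta'^2+\frac{6s^2c^2}{p^2(1+2c^2)}\right]. \tag{24}$$

The error of formula (14) thus has a definite sign, and it is bounded on both sides by functionals of the mass function alone. With (15) and $I\ge0$, it follows that $f_0/\sqrt3\le f_\pi\le f_0$. A reduction of $f_\pi$ by $\pi$-$a_1$ mixing is familiar for contact interactions [17]. Equation (24) proves and quantifies it for every interaction in this class.

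**Landau gauge.** Here one can eliminate $\zeta$ by taking the worst case in each entry of (19). For every interaction,

$$f_\pi^2\ge I+N_c\int\frac{6c^2s^2}{p^2(4+3c^2)}>0. \tag{25}$$

For interactions of positive type, also

$$f_\pi^2\le I+N_c\int c^2\left[5\theta'^2+\frac{66s^2}{p^2(11+3c^2)}\right]. \tag{26}$$

These are weaker than (23) but involve only the propagator. In particular, the ladder pion always has positive norm.

**An illustration.** The width of (24) can be seen in closed form on the propagator of the Munczek-Nemirovsky model [18], $w=(2\pi)^4\omega^2\delta^4(q)$. This singular interaction lies outside the standing assumption and serves only as an example.

Here $\sigma=1/\omega$ and $s=2p/\omega$ for $p<\omega/2$, while $c=0$ beyond. Hence $I=0$. Changing variable to $u=s^2$, the lower and upper bounds on $f_\pi^2/f_0^2$ are

$$\int_0^1u\,du\Big[\frac13+\frac{3(1-u)}{3-2u}\Big]=\frac53-\frac98\ln3\qquad\text{and}\qquad1-\frac43\Big(\frac{64}{105}\Big)^2.$$

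That is, $0.656\le f_\pi/f_0\le0.711$. The bounds fix $f_\pi$ to about $\pm4\%$, whereas $f_0$ is at least 40% too large. In this model $H=-\kappa$ wherever $c\neq0$, so (17) attains the lower bound.

### 3.4 Convergence and Error Control

Expanding (17) gives

$$f_\pi^2=f_0^2+8N_c\sum_{j\ge1}\langle v,(JH)^jv\rangle. \tag{27}$$

Since $4N_c\|v\|^2\le f_0^2$, stopping after $\ell$ rungs leaves an error of at most $2f_0^2\|H\|^{\ell+1}/(1-\|H\|)$. For $\epsilon=0$, Eq. (20) gives $\|H\|\le\frac12$. The error is then at most $2^{1-\ell}f_0^2$, whatever the shape or strength of the interaction.

Any approximate solution $\tilde x\in\mathcal V$ also yields an explicit error bar, in Landau gauge as well. Let $r=v-(J-H)\tilde x$ and $W={\rm diag}(1-\kappa_1,1-\kappa_2,1-\kappa_2)$. Then

$$\Big|f_\pi^2-f_0^2-8N_c\big(\langle v+r,\tilde x\rangle-\|v\|^2\big)\Big|\le8N_c\,\langle r,W^{-1}r\rangle. \tag{28}$$

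Indeed, by (17) the left side equals $8N_c|\langle r,z\rangle|$, where $z=(J-H)^{-1}r$. The matrix $W$ commutes with $J$, and $\pm H\le1-W$ because $\kappa_3\le\kappa_2$. Therefore

$$\langle z,Wz\rangle\le\|z\|^2-\langle Jz,Hz\rangle=\langle Jz,r\rangle.$$

Cauchy-Schwarz gives $\langle z,Wz\rangle\le\langle r,W^{-1}r\rangle$, and a second application gives (28). ∎

### 3.5 $m_\pi$, $\pi$-$\pi$ Scattering and $\pi^0\to\gamma\gamma$

Three published results hold in the complete rainbow-ladder truncation, at leading order in the current-quark mass $m$:

- The mass formula is $f_\pi^2m_\pi^2=\mathcal M$, where $\mathcal M=8N_c\,m\int\sigma_S$ [3].
- With the ladder exchanges included, the scattering lengths take Weinberg's values, $a_0^0=7m_\pi^2/(32\pi f_\pi^2)$ and $a_0^2=-m_\pi^2/(16\pi f_\pi^2)$ [19].
- The anomaly gives $g_{\pi^0\gamma\gamma}=\frac12$ [20].

Let $f_-^2$ and $f_+^2$ be the lower and upper bounds in (23). Substituting them gives Table 1.

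| Observable | Lower bound | Upper bound |
|---|---|---|
| $f_\pi$ | $f_-$ | $f_+$ |
| $m_\pi^2$ | $\mathcal M/f_+^2$ | $\mathcal M/f_-^2$ |
| $a_0^0$ | $7\mathcal M/(32\pi f_+^4)$ | $7\mathcal M/(32\pi f_-^4)$ |
| $-a_0^2$ | $\mathcal M/(16\pi f_+^4)$ | $\mathcal M/(16\pi f_-^4)$ |
| $\Gamma_{\pi^0\to\gamma\gamma}/m_\pi^3$ | $\alpha_{em}^2/(64\pi^3f_+^2)$ | $\alpha_{em}^2/(64\pi^3f_-^2)$ |

*Table 1. Bounds on rainbow-ladder observables at leading order in $m$.*

## 4. Concluding Remarks

Reference [1] proposed reading pion observables from the quark propagator. For the observables in Table 1, this can now be done with all Dirac amplitudes included and with a proved error. The reason is that the gap equation normalises the ladder kernel: Eq. (6) makes each rung an average, whatever the coupling.

The inequalities contain no explicit reference to the regulator. They therefore survive its removal whenever the quantities in them converge. They can also be read in reverse: given $f_\pi$, Eq. (25) is a condition on the propagator that holds for every positive Landau-gauge interaction, irrespective of its infrared form.

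These results concern the rainbow-ladder truncation, and they do not bound its difference from QCD. No new fit to data has been made. The parametrised propagator of Ref. [1] was not obtained from (4), so the bounds do not apply directly to its fitted numbers.

The charge radius, $F_\pi(q^2)$ and the $O(p^4)$ low-energy constants are not bounded here. They involve further ladder channels. Section 2.3 shows that the ladder sums in those channels converge at all spacelike momenta, but explicit estimates like (20) remain to be found.
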